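\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\BC{\mathbb C}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Trace fields of $2$-bridge links and punctured torus bundles]
{Degrees of trace fields of $2$-bridge links\\ and punctured torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the degree of the trace field of a hyperbolic $2$-bridge link is at least a fixed positive power of its crossing number. More generally, the crossing numbers of all hyperbolic $2$-bridge links whose trace fields lie in a given number field add up to at most a fixed power of the degree of that field. Analogous bounds hold for once-punctured torus bundles.
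\end{abstract}

\maketitle

\section{Introduction}

The invariant trace field $k(M)$ of a hyperbolic $3$-manifold $M$ of finite volume is generated by the traces of the squares of the elements of its holonomy group. It is a number field, and for the complement of a link $L$ in $S^3$ it coincides with the trace field, which we denote by $k(L)$. See \cite{MR} for background. A basic problem is to relate the degree of this field to the topological complexity of $M$. For manifolds of bounded volume a good deal is known. Hodgson showed that only finitely many Dehn fillings of a one-cusped manifold have trace field of bounded degree (see \cite{LR}), and Jeon \cite{Je} extended this to all manifolds of bounded volume. Assuming Lehmer's conjecture, Garoufalidis and Jeon \cite{GJ} proved that in the one-cusped case the degree is comparable to the size of the filling coefficient. Nothing of this kind holds in general when the volume is unbounded, since infinitely many incommensurable $2$-component links have trace field $\BQ(i,\sqrt2)$ \cite{CD}.

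Let $L$ be a hyperbolic $2$-bridge link, and let $c(L)$ be its crossing number. If $L$ is a knot of determinant $p$, then Riley's description of the parabolic representations \cite{Ri} gives $[k(L):\BQ]\le (p-1)/2$. Hoste and Shanahan \cite{HS} proved that the degree is $c(L)-2$ for twist knots. Macasieb, Petersen and van Luijk \cite{MPL} asked for the degree in larger families, and observed by computer that Riley's bound is often attained. Lower bounds are difficult because the Riley polynomial can be reducible, and one has to control the factor that belongs to the holonomy representation. Its roots are algebraic integers of absolute value less than $4$, so the degree does tend to infinity. But this argument only bounds the number of links defined over a field of degree $d$ by an exponential function of $d$, and we know of no earlier bound of polynomial strength that covers all $2$-bridge links.

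Our aim is to prove such a bound, and to do the same for once-punctured torus bundles. The monodromy of a hyperbolic orientable once-punctured torus bundle $M$ is conjugate to
\begin{equation}\label{monodromy}
\pm\begin{bmatrix}1&0\\a_1&1\end{bmatrix}\begin{bmatrix}1&a_2\\0&1\end{bmatrix}\cdots
\begin{bmatrix}1&0\\a_{n-1}&1\end{bmatrix}\begin{bmatrix}1&a_n\\0&1\end{bmatrix}
\end{equation}
with $n$ even and all $a_k\ge1$. Extend $(a_k)$ periodically to $k\in\BZ$, let $m$ be its least period, and put $\ell(M)=a_1+\dots+a_m$. The least period has to be used here, because $k(M)$ does not change in finite covers.

\begin{theorem}\label{thm:degree}
There is an absolute constant $\delta>0$ such that
$$[k(L):\BQ]\ge c(L)^{\delta}\qquad\text{and}\qquad [k(M):\BQ]\ge \ell(M)^{\delta}$$
for every hyperbolic $2$-bridge link $L$ and every hyperbolic once-punctured torus bundle $M$.
\end{theorem}

Theorem~\ref{thm:degree} is the case $N=1$ of the next result, which counts all the manifolds defined over one field.

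\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $F\subset\BC$ be a number field.
\begin{enumerate}
\item If $L_1,\dots,L_N$ are hyperbolic $2$-bridge links with pairwise non-homeomorphic complements and $k(L_i)\subset F$, then $c(L_1)+\dots+c(L_N)\le [F:\BQ]^C$.
\item If $M_1,\dots,M_N$ are pairwise incommensurable hyperbolic once-punctured torus bundles with $k(M_i)\subset F$, then $\ell(M_1)+\dots+\ell(M_N)\le [F:\BQ]^C$.
\end{enumerate}
\end{theorem}

\begin{remark}
(1) Both theorems are unconditional and the constants are effective. Since the volume of a link is at most a constant times its crossing number, the volume of a $2$-bridge link is also bounded by a polynomial in the degree of its trace field.

(2) Twist knots show that a power of $c(L)$ is the correct shape for the lower bound, and that $\delta\le1$. The exponent given by our proof is very small. We do not obtain a linear bound, and we do not answer the questions of \cite{MPL} about the exact degree.

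(3) We work with the Markoff maps of Bowditch \cite{Bo1,Bo2}, which were applied to $2$-bridge links in \cite{LS}. Playing closeness at one place against the product formula is the method of Hindry and Silverman \cite{HiS} for torsion points and of Baker \cite{Ba} for preperiodic points; see \cite{Lo} for polarized endomorphisms in higher dimension. We use it in the form of an interpolation determinant, as in \cite{La}. In those dynamical results the map is fixed, whereas here the estimates must be uniform over all words in a group of automorphisms of a surface.
\end{remark}

Here is the plan of the paper. Section~\ref{sec:markoff} shows that Markoff maps are bounded along certain paths in the Farey graph, at every place. In Section~\ref{sec:holonomy} we attach to each manifold a chain of distinct points of the Markoff surface. Section~\ref{sec:steps} contains estimates for a single step of a chain. In Section~\ref{sec:counting} we count the points that lie in the middle of a long chain and prove Theorem~\ref{thm:main}.

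\section{Markoff maps}\label{sec:markoff}

The vertices of the Farey graph are the primitive vectors of $\BZ^2$ up to sign, and we identify $\pm(q,p)$ with the slope $q/p$. Two vertices span an edge $\langle v,w\rangle$ if $\det(v,w)=\pm1$. This edge lies in two triangles, with third vertices $v+w$ and $v-w$. The dual graph is a tree, so every edge has two sides.

Let $X$ be the surface $x^2+y^2+z^2=xyz$. A \emph{Markoff map} is a function $\psi$ from the vertices to a field such that, for every edge $\langle v,w\rangle$,
\begin{equation}\label{markoff}
\psi(v+w)+\psi(v-w)=\psi(v)\psi(w),\qquad \psi(v+w)\psi(v-w)=\psi(v)^2+\psi(w)^2.
\end{equation}
The values of $\psi$ on a triangle form a point of $X$. They determine $\psi$, and they can be prescribed to be any point of $X$ \cite{Bo2}.

Define the Chebyshev polynomials $S_j$, $j\in\BZ$, by $S_0(y)=1$, $S_1(y)=y$ and $S_{j+1}(y)=yS_j(y)-S_{j-1}(y)$. Let $(x,y,z)=(\psi(v),\psi(w),\psi(v+w))$. The numbers $t_j=\psi(v+jw)$ satisfy $t_{j+1}=yt_j-t_{j-1}$, so
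\begin{equation}\label{tj}
t_j=S_{j-1}(y)z-S_{j-2}(y)x.
\end{equation}
For $a\ge1$, use \eqref{tj} to define a polynomial map of $3$-space by $T_a(x,y,z)=(y,t_a,t_{a+1})$. Running the recurrence backwards gives
$$T_a^{-1}(x,y,z)=\big(S_a(x)y-S_{a-1}(x)z,\ x,\ S_{a-1}(x)y-S_{a-2}(x)z\big).$$
Both maps have integer coefficients and degree $a+1$, and both preserve $X$.

Suppose we are given positive integers $a_k$, for $k$ in an interval containing $1$. Define vectors $v_k$ by
\begin{equation}\label{vk}
v_{-1}=(1,0),\qquad v_0=(0,1),\qquad v_k=a_kv_{k-1}+v_{k-2},
\end{equation}
and put
\begin{equation}\label{Pk}
x_k=\psi(v_k),\qquad P_k=\big(x_{k-1},\,x_k,\,\psi(v_{k-1}+v_k)\big).
\end{equation}
Then $P_k=T_{a_k}(P_{k-1})$. The edges
$$e_{k,j}=\langle v_{k-1},\,v_{k-2}+jv_{k-1}\rangle,\qquad 0\le j\le a_k,$$
where $e_{k,a_k}=e_{k+1,0}$, are crossed one after another by a path without backtracking in the dual tree. Apart from its own endpoints, $e_{k,j}$ has the vertices $v_i$ with $i\ge k$ on one side, called its forward side. Those with $i\le k-2$ lie on the other side, called its backward side.

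Consider an absolute value on the field of values of $\psi$. We put $c=2$ if it comes from an embedding into $\BC$, and $c=1$ if it is non-archimedean. The complex case of the following lemma is due to Bowditch \cite{Bo2}.

\begin{lemma}\label{escape}
Suppose that $|\psi|>c$ at both ends of an edge $e$. Then one side of $e$ has the following property. Let $\langle u,v,w\rangle$ be any triangle on that side, labelled so that $\langle u,v\rangle$ is its edge nearest to $e$. Then
$$|\psi(w)|>\max\{|\psi(u)|,|\psi(v)|\},$$
and in the non-archimedean case $|\psi(w)|=|\psi(u)|\,|\psi(v)|$.
\end{lemma}

We call such a side \emph{escaping}. Note that $|\psi|>c$ at all of its vertices.

\begin{proof}
Let $x,y$ be the values at the ends of $e$, and let $z,z'$ be the values at the two opposite vertices, with $|z|\ge|z'|$. We take the side of $z$. In the complex case \eqref{markoff} gives $|z|\ge|xy|/2>\max\{|x|,|y|\}$. In the non-archimedean case it gives $|z|\ge|xy|$ and $|z'|\le\max\{|x|,|y|\}^2/|xy|<|xy|$, so $|z|=|xy|$.

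Across the edge with values $x,z$, the next value is $xz-y$. In the complex case $|xz-y|>2|z|-|z|=|z|$, and in the non-archimedean case $|xz-y|=|xz|$. The edge with values $y,z$ is treated in the same way. The lemma follows by induction on the distance from $e$.
\end{proof}

\begin{proposition}\label{bounded}
Let $\psi$ take values in $\overline\BQ$. Assume one of the following.
\begin{enumerate}
\item The $a_k$ are given for $1\le k\le m$, and $x_{-1}=x_m=0$.
\item The $a_k$ are given for all $k\in\BZ$, and the sequence $(x_k^2)$ is periodic.
\end{enumerate}
Then every coordinate of every $P_k$ is an algebraic integer, and all its conjugates have absolute value at most $15$.
\end{proposition}

\begin{proof}
Fix an absolute value as above. We claim that $|\psi|\le c$ at one end of each $e_{k,j}$. Otherwise $e_{k,j}$ has an escaping side. In case (1) this side would contain a zero of $\psi$. In case (2) the numbers $|x_i|$ would increase strictly as $i\to\infty$ or as $i\to-\infty$. Neither is possible.

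Suppose $|x_{k-1}|>c$. The claim, applied to $e_{k,0}$ and $e_{k,1}$, shows that the other two coordinates of $P_{k-1}$ have absolute value at most $c$. In the non-archimedean case this contradicts the equation of $X$. In the complex case the equation gives $|x_{k-1}|^2\le4|x_{k-1}|+8$, so $|x_{k-1}|<6$. Hence all the $x_k$ are algebraic integers whose conjugates have absolute value less than $6$.

The third coordinate $z$ of $P_k$ satisfies $z^2-x_{k-1}x_kz+x_{k-1}^2+x_k^2=0$, so it is integral. In each complex embedding one of $|x_{k-1}|$ and $|x_k|$ is at most $2$. Therefore $|z|^2\le12|z|+40$, and $|z|<15$.
\end{proof}

\section{Holonomy representations}\label{sec:holonomy}

Let $F\subset\BC$ be a number field. An \emph{$F$-chain} consists of points $P_k\in X(\BC)$, indexed by an interval of integers, and of \emph{steps} $a_k\ge1$ with $P_k=T_{a_k}(P_{k-1})$, such that:
\begin{enumerate}
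\item[(C1)] the coordinates of each $P_k$ are algebraic integers all of whose conjugates have absolute value at most $15$;
\item[(C2)] the squares of the first two coordinates $x_{k-1},x_k$ of each $P_k$ lie in $F$;
\item[(C3)] for each step $a_k$, the number $x_{k-1}$ is not in the real interval $(-2,2)$.
\end{enumerate}
In this section we construct an $F$-chain for each manifold in Theorem~\ref{thm:main}.

Let $\mathbf T$ be the once-punctured torus, and let $\beta_v$ be the simple loop of slope $v$ on it. Let $\rho:\pi_1(\mathbf T)\to PSL_2(\BC)$ be an irreducible representation that sends the peripheral loop to a parabolic element. For any lift $\tilde\rho$ to $SL_2(\BC)$, the function $\psi(v)=\tr\tilde\rho(\beta_v)$ is a Markoff map \cite{Bo2}. If $\gamma_1,\gamma_2$ is a basis of $\pi_1(\mathbf T)$ with homology classes $v_{k-1},v_k$, then
$$P_k=\big(\tr\tilde\rho(\gamma_1),\ \tr\tilde\rho(\gamma_2),\ \tr\tilde\rho(\gamma_1\gamma_2)\big).$$
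So $P_k$ determines the pair $(\rho(\gamma_1),\rho(\gamma_2))$ up to conjugation.

\subsection{$2$-bridge links}
We recall the following facts from \cite[Sections 2--4]{LS}. The four-punctured sphere $\mathbf S$ and the punctured torus $\mathbf T$ are regular covers, of degrees $4$ and $2$, of the $(2,2,2,\infty)$-orbifold $\mathbf O$. The simple loop $\alpha_v$ of slope $v$ on $\mathbf S$ represents $\beta_v^2$ in $\pi_1(\mathbf O)$. If $D\in\pi_1(\mathbf O)$ is the loop around the puncture, then $\pi_1(\mathbf S)$ is generated by the conjugates of $D$. Moreover $D\notin\pi_1(\mathbf T)$, and $D^2$ is the peripheral loop of $\mathbf T$. The group of the $2$-bridge link $L$ of slope $q/p$ is $\pi_1(\mathbf S)/\langle\langle\alpha_\infty,\alpha_{q/p}\rangle\rangle$. If $L$ is hyperbolic, its holonomy representation, regarded as a representation of $\pi_1(\mathbf S)$, extends to a representation $\rho$ of $\pi_1(\mathbf O)$. The element $\rho(D)$ is parabolic, and the restriction of $\rho$ to $\pi_1(\mathbf T)$ is irreducible.

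Let $\psi$ be a Markoff map obtained from this restriction. We have
\begin{equation}\label{square}
\tr\rho(\alpha_v)=\pm(\psi(v)^2-2).
\end{equation}
Since $\beta_v$ belongs to a basis of $\pi_1(\mathbf T)$, irreducibility gives $\rho(\beta_v)\ne1$. Hence $\psi(v)=0$ if and only if $\rho(\alpha_v)=1$.

We may assume that $0<q<p$. Write $q/p=1/(a_1+1/(a_2+\dots+1/a_m))$ with $a_k\ge1$ and $a_m\ge2$. The standard diagram of $L$ shows that
\begin{equation}\label{crossing}
c(L)\le a_1+\dots+a_m.
\end{equation}
Define $v_k=(q_k,p_k)$ and $P_0,\dots,P_m$ by \eqref{vk} and \eqref{Pk}. Then $v_m=(q,p)$.

\begin{lemma}\label{dihedral}
If $v=(q',p')$ and $\rho(\alpha_v)=1$, then $p$ divides $p'$.
\end{lemma}

\begin{proof}
The holonomy representation is faithful, so $\alpha_v$ is null-homotopic in $S^3\setminus L$. In the double branched cover, $\alpha_v$ lifts to a loop of slope $v$ on the Heegaard torus, and this loop is null-homotopic as well. The first homology group of the cover is $\BZ^2/\langle(1,0),(q,p)\rangle=\BZ/p\BZ$, and the class of the loop is $\pm p'$.
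\end{proof}

\begin{proposition}\label{links}
Suppose $k(L)\subset F$. Then $P_0,\dots,P_m$ is an $F$-chain. The points $P_0,\dots,P_{m-1}$ are distinct, and each of them determines $S^3\setminus L$ up to isometry.
\end{proposition}

\begin{proof}
Equation \eqref{square} gives (C2) and shows that $\psi$ has algebraic values. As $x_{-1}=x_m=0$, Proposition~\ref{bounded} gives (C1). Suppose that $x_k\in(-2,2)$ with $0\le k<m$. Then $\rho(\alpha_{v_k})$ is elliptic or trivial. It lies in a torsion-free discrete group, so it is trivial. This contradicts Lemma~\ref{dihedral}, because $0<p_k<p$. Thus (C3) holds.

Suppose $P_i=P_j$ with $0\le i<j<m$. Write $v_m=rv_{j-1}+sv_j$, where $r,s$ are coprime positive integers. A Markoff map is determined by its values on a triangle, so
$$\psi(rv_{i-1}+sv_i)=\psi(rv_{j-1}+sv_j)=0.$$
The sequence $p_k$ is non-decreasing, and $p_{k-1}+p_k$ is strictly increasing. Hence
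$$0<rp_{i-1}+sp_i<rp_{j-1}+sp_j=p,$$
which again contradicts Lemma~\ref{dihedral}.

Finally, $P_k$ determines $(\rho(\gamma_1),\rho(\gamma_2))$ up to conjugation, for some basis $\gamma_1,\gamma_2$ of $\pi_1(\mathbf T)$. The commutator $[\gamma_1,\gamma_2]$ is conjugate to $D^{\pm2}$. Since $\pi_1(\mathbf O)=\pi_1(\mathbf T)\langle D\rangle$, the group $\pi_1(\mathbf S)$ is generated by the conjugates of $D$ under $\pi_1(\mathbf T)$. A parabolic element has a unique square root in $PSL_2(\BC)$. So the holonomy group $\rho(\pi_1(\mathbf S))$ is generated by the square roots of the conjugates of $[\rho(\gamma_1),\rho(\gamma_2)]$ under $\langle\rho(\gamma_1),\rho(\gamma_2)\rangle$. It is therefore determined by $P_k$ up to conjugation.
\end{proof}

\subsection{Punctured torus bundles}
Let $M$ be the bundle whose monodromy $\varphi$ is \eqref{monodromy}. Let $\psi$ be a Markoff map obtained by restricting the holonomy representation to the fiber, as in \cite{Bo1}. Define $v_k$ and $P_k$ for all $k\in\BZ$ by \eqref{vk} and \eqref{Pk}. Then $\varphi v_k=\pm v_{k+n}$.

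\begin{proposition}\label{bundles}
Suppose $k(M)\subset F$, and let $m$ be the least period of $(a_k)$. Then $(P_k)_{k\in\BZ}$ is an $F$-chain. The points $P_0,\dots,P_{m-1}$ are distinct, and each of them determines the commensurability class of $M$.
\end{proposition}

\begin{proof}
We have $\psi(v)^2=\tr\tilde\rho(\beta_v^2)+2\in k(M)$, which gives (C2). The loops of slopes $v_k$ and $v_{k+n}$ are freely homotopic in $M$ up to orientation. So $(x_k^2)$ is periodic, and Proposition~\ref{bounded} gives (C1). Condition (C3) holds because the holonomy group has no elliptic elements.

Bundles with the same periodic sequence, up to a shift, have a common finite cyclic cover. It is thus enough to show that $P_k$ determines the sequence $(a_{k+i})_{i\in\BZ}$. Suppose $P_k=P'_{k'}$, where the primes refer to a second bundle $M'$, possibly equal to $M$. After a conjugation the two fiber groups are the same Kleinian group $\Delta$, and the bases $(v_{k-1},v_k)$ and $(v'_{k'-1},v'_{k'})$ of $H_1(\Delta)$ agree.

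The normalizer of $\Delta$ in $PSL_2(\BC)$ is discrete, since $\Delta$ is finitely generated, discrete and has trivial centralizer. It contains both holonomy groups, which are lattices, so they have finite index in it. Hence $\varphi^r=(\varphi')^{s}$ on $H_1(\Delta)$, for some $r>0$ and $s\ne0$. In our basis the attracting slope of $\varphi$ is the positive number $1/(a_{k+1}+1/(a_{k+2}+\cdots))$, and the repelling slope is negative. The corresponding statements hold for $\varphi'$. Therefore $s>0$ and the attracting slopes agree. So $a_{k+i}=a'_{k'+i}$ for $i\ge1$, and by periodicity for all $i$.
\end{proof}

\section{The steps of a chain}\label{sec:steps}

We use the maximum norm on $\BC^3$, whose balls are polydiscs. All constants implied by $O(\cdot)$ are absolute. In the next two lemmas $a\ge1$, and $P=(x,y,z)$ is a point of $X(\BC)$ with
\begin{equation}\label{small}
\|P\|\le15\qquad\text{and}\qquad\|T_a(P)\|\le15.
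\end{equation}
We write $y=\lambda+\lambda^{-1}$ with $|\lambda|\ge1$. Note that $|\lambda|\le|y|+1\le16$.

\begin{lemma}\label{eigenvalue}
We have $|\lambda|^a\le7650\,a^2$. If $y=\pm2$, then $a\le15$.
\end{lemma}

\begin{proof}
Let $t_j$ be as in \eqref{tj}, and put $u_j=t_{j+1}-\lambda^{-1}t_j$. Then $u_{j+1}=\lambda u_j$, and
$$u_0(t_1-\lambda t_0)=z^2+x^2-xyz=-y^2.$$
By \eqref{small}, the numbers $t_0,t_1,t_a,t_{a+1}$ have absolute value at most $15$. Hence
$$|\lambda|^a|y|^2=|u_a|\,|t_1-\lambda t_0|\le30\cdot255=7650.$$
This proves the first claim if $|y|\ge1/a$. Otherwise $|\lambda|^a\le(1+1/a)^a<3$.

If $\lambda=\pm1$, then $u_0^2=-4$, and $\lambda^jt_j$ is an arithmetic progression with difference $\pm2i$. So $2a\le|t_0|+|t_a|\le30$.
\end{proof}

\begin{lemma}\label{local}
There is an absolute constant $\kappa$ such that the following hold with $b=(a+1)^\kappa$.
\begin{enumerate}
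\item If $|y'-y|\le1/b$ and $0\le j\le a$, then $|S_j(y')|\le b$.
\item The map $T_a$ is $b$-Lipschitz on the ball of radius $1/b$ about $P$, and $T_a^{-1}$ is $b$-Lipschitz on the ball of radius $1/b$ about $T_a(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|y'-y|\le(2a)^{-2}$, and write $y'=\mu+\mu^{-1}$ with $|\mu|\ge1$. If $|\mu|>|\lambda|$, then
$$(|\mu|-|\lambda|)^2\le|\mu-\lambda|\,|\mu-\lambda^{-1}|=|\mu|\,|y'-y|\le|\mu|^2(2a)^{-2}.$$
So in all cases $|\mu|(1-\frac1{2a})\le|\lambda|$, and hence $|\mu|^a\le2|\lambda|^a$. For $0\le j\le a$, Lemma~\ref{eigenvalue} now gives
$$|S_j(y')|=|\mu^j+\mu^{j-2}+\dots+\mu^{-j}|=O(a^3).$$
It follows that $T_a$ and $T_a^{-1}$ are $O(a^3)$ on the balls of radius $(2a)^{-2}$ about $P$ and $T_a(P)$ respectively. By Cauchy's inequalities their partial derivatives are $O(a^5)$ on the balls of half that radius. Since $a+1\ge2$, any sufficiently large $\kappa$ works.
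\end{proof}

From now on $d$ is an integer with $d\ge[F:\BQ]$ and $d\ge d_0$, where $d_0$ is a sufficiently large absolute constant. We bound the steps of a chain by the kind of argument that is used for Dehn fillings in \cite{GJ}. It needs the following theorem of Blanksby and Montgomery \cite{BM}. If a non-zero algebraic integer of degree $\nu$ is not a root of unity, then its conjugates $\lambda_1,\dots,\lambda_\nu$ satisfy
\begin{equation}\label{BM}
\prod_{i=1}^{\nu}\max\{1,|\lambda_i|\}>1+\frac1{52\nu\log6\nu}.
\end{equation}

\begin{proposition}\label{steps}
Every step $a$ of an $F$-chain satisfies $a+1\le d^3$.
\end{proposition}

\begin{proof}
Let $a=a_k$ and $x_{k-1}=\lambda+\lambda^{-1}$. By (C1) and (C2), $\lambda$ is an algebraic integer of degree $\nu\le4d$. If $\lambda$ is a root of unity, then $x_{k-1}=\pm2$ by (C3), so $a\le15$ by Lemma~\ref{eigenvalue}.

Suppose it is not. By (C1), every Galois conjugate of $P_{k-1}$ satisfies \eqref{small}. Lemma~\ref{eigenvalue} therefore gives $|\lambda_i|^a\le7650\,a^2$ for all conjugates $\lambda_i$ of $\lambda$. Comparing this with \eqref{BM}, we obtain
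$$a\le104\,\nu^2\log(6\nu)\log(7650\,a^2).$$
Hence $a=O(d^2\log^2d)$, and the proposition follows.
\end{proof}

\section{The counting problem}\label{sec:counting}

We now bound the number of points that can occur in the middle of an $F$-chain, and then deduce Theorem~\ref{thm:main}. Put
$$R=2d^6,\qquad Q=R^4d^{12},\qquad \eta=Q^{-\kappa},\qquad B=Q^{2\kappa}.$$
The numbers $R$, $Q$, $1/\eta$ and $B$ are all at most $d^{O(1)}$. For a sequence of steps we write $W[i,j]=\prod_{k=i}^j(a_k+1)$, an empty product being $1$. The product of all the factors $a_k+1$ of a finite sequence is called its \emph{weight}.

\begin{lemma}\label{sequences}
There are at most $3Q^2$ finite sequences of positive integers of weight at most $Q$.
\end{lemma}

\begin{proof}
The sum of $(Q/\text{weight})^2$ over all finite sequences is $Q^2\sum_{n\ge0}(\pi^2/6-1)^n<3Q^2$.
\end{proof}

\subsection{Deep points}
A point $P\in X(\BC)$ is \emph{deep} if it is the point $P_0$ of an $F$-chain $P_{-g-1},\dots,P_h$ such that
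$$W[-g,0]\ge R^2\qquad\text{and}\qquad W[3,h]\ge R^2.$$
For each deep point we choose such a chain, and shorten it until $g$ and $h$ are minimal. The indexed sequence $(a_k)_{-g\le k\le h}$ is called the \emph{pattern} of the point. By Proposition~\ref{steps} and minimality, $W[-g,0]$ and $W[3,h]$ are at most $R^2d^3$, and $W[1,2]\le d^6$. Hence
\begin{equation}\label{weight}
W[-g,h]\le Q.
\end{equation}

Fix a pattern. Define polynomial automorphisms $\Phi_k$ of $\BC^3$, for $-g-1\le k\le h$, by $\Phi_0=\mathrm{id}$ and $\Phi_k=T_{a_k}\circ\Phi_{k-1}$. Let $\xi_{k-1}$ be the second coordinate of $\Phi_{k-1}$. It is also the first coordinate of $\Phi_k$. We call the polynomials
\begin{equation}\label{basic}
f=\prod_{k=-g}^{h}S_{j_k}(\xi_{k-1})^2,\qquad 0\le j_k\le a_k,
\end{equation}
\emph{basic}, and we let $V\subset\BC[x,y,z]$ be their linear span. By \eqref{weight} we have $\deg\xi_{k-1}\le Q$ and $\sum a_k\le Q$. So every element of $V$ has degree at most $2Q^2$. For $Y\subset\BC^3$, let $V|_Y$ be the space of restrictions to $Y$ of the elements of $V$. We will show that $V|_Y$ has small dimension if $Y$ is a cluster of deep points, and large dimension if $Y$ is a curve.

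\begin{lemma}\label{size}
Let $P$ be a deep point with the given pattern, and let $f$ be basic. Then $|f|\le B$ on the ball of radius $\eta$ about $P$. Moreover $f(P)$ is an algebraic integer of $F$, and all its conjugates have absolute value at most $B$.
\end{lemma}

\begin{proof}
Let $\|P'-P\|\le\eta$. Using Lemma~\ref{local}\,(2) and \eqref{weight}, we obtain by induction
\begin{align*}
\|\Phi_{k-1}(P')-P_{k-1}\|&\le\eta\,W[1,k-1]^\kappa\le(a_k+1)^{-\kappa}&&(1\le k\le h),\\
\|\Phi_{k}(P')-P_{k}\|&\le\eta\,W[k+1,0]^\kappa\le(a_k+1)^{-\kappa}&&(-g\le k\le0).
\end{align*}
In both ranges $|\xi_{k-1}(P')-x_{k-1}|\le(a_k+1)^{-\kappa}$. Lemma~\ref{local}\,(1) then gives $|f(P')|\le W[-g,h]^{2\kappa}\le B$.

By (C1) the same argument applies to every Galois conjugate of the chain, which bounds the conjugates of $f(P)$. Finally, $S_j^2$ is an even polynomial with integer coefficients. So $f(P)$ is an algebraic integer of $F$, by (C1) and (C2).
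\end{proof}

\begin{lemma}\label{cluster}
Let $E$ be a set of deep points with the given pattern, of diameter at most $\eta/4$. Then $\dim V|_E<R$.
\end{lemma}

\begin{proof}
Suppose not. Then there are basic polynomials $f_1,\dots,f_R$ and points $P^{(1)},\dots,P^{(R)}\in E$ such that $\Theta=\det\big(f_i(P^{(j)})\big)\ne0$. By Lemma~\ref{size}, $\Theta$ is an algebraic integer of $F$ whose conjugates have absolute value at most $R!\,B^R$.

We now give a better estimate for $\Theta$ itself. Write $P^{(j)}=P^{(1)}+\eta w_j$, so that $\|w_j\|\le1/4$. Expand
$$f_i(P^{(1)}+\eta w)=\sum_{\alpha\in\BZ_{\ge0}^3}c_{i,\alpha}w^\alpha.$$
Lemma~\ref{size} and Cauchy's inequalities give $|c_{i,\alpha}|\le B$. The determinant is linear in each column, so
$$\Theta=\sum_{\alpha_1,\dots,\alpha_R}\det(c_{i,\alpha_j})\;w_1^{\alpha_1}\cdots w_R^{\alpha_R}.$$
Only the terms with distinct $\alpha_1,\dots,\alpha_R$ contribute. There are at most $d^6=R/2$ multi-indices with $|\alpha|<d^2$, so these terms have $\sum_j|\alpha_j|\ge Rd^2/2$. For them
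$$|w_1^{\alpha_1}\cdots w_R^{\alpha_R}|\le\prod_j4^{-|\alpha_j|}\le2^{-Rd^2/2}\prod_j2^{-|\alpha_j|}.$$
Since $\sum_\alpha2^{-|\alpha|}=8$, we get $|\Theta|\le R!\,(8B)^R\,2^{-Rd^2/2}$.

The norm of $\Theta$ from $F$ to $\BQ$ is a non-zero integer. Hence
$$1\le(8RB)^{Rd}\,2^{-Rd^2/2},$$
that is, $d\le2\log_2(8RB)$. The right-hand side is $O(\log d)$, so this is false for $d\ge d_0$.
\end{proof}

\begin{lemma}\label{curve}
Let $Y\subset X$ be an irreducible algebraic curve over $\BC$. Then $\dim V|_Y\ge R$.
\end{lemma}

\begin{proof}
One of the coordinates $x,y,z$ has a pole at some point of the smooth projective model of $Y$. For $f\in\BC(Y)$ let $\omega(f)$ be minus the order of vanishing of $f$ at that point. Then $|f|=e^{\omega(f)}$ is a non-archimedean absolute value. Define $v_k$ from the pattern by \eqref{vk}. Let $\Psi$ be the Markoff map with values in $\BC(Y)$ that takes the values $x,y,z$ at $v_{-1},v_0,v_{-1}+v_0$. Then $\Psi(v_{k-1})=\xi_{k-1}|_Y$ for $-g\le k\le h$. Put $\omega_k=\omega(\Psi(v_k))$.

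We claim that $|\Psi|\le1$ at no more than one vertex. If this inequality held at both ends of an edge, then by \eqref{markoff} it would hold at the two opposite vertices, and by induction everywhere. That contradicts the choice of $\omega$. So if $|\Psi(v)|\le1$, then $|\Psi|>1$ at all neighbors of $v$. Each edge joining two consecutive neighbors then has an escaping side, and this is not the side of $v$. Every vertex other than $v$ and its neighbors lies on one of these escaping sides. This proves the claim.

The edges $\langle v_{-1},v_0\rangle$ and $\langle v_1,v_2\rangle$ are disjoint, so by the claim one of them has an escaping side. If the forward side of the first edge is escaping, then so is the forward side of the second. If the backward side of the second edge is escaping, then so is the backward side of the first. This leaves two cases.

\underline{\em Case 1:} the forward side of $\langle v_1,v_2\rangle$ is escaping. By Lemma~\ref{escape} we have $\omega_1,\omega_2>0$ and $\omega_k=a_k\omega_{k-1}+\omega_{k-2}$ for $3\le k\le h$. Hence
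\begin{equation}\label{radix}
\omega_{k+1}\ge\omega_k+\omega_{k-1}>(a_k+1)\,\omega_{k-1}\qquad(3\le k<h).
\end{equation}
Since $W[3,h]\ge R^2$, the set $I$ of either the even or the odd integers in $[3,h]$ satisfies $\prod_{k\in I}(a_k+1)\ge R$. Consider the basic polynomials \eqref{basic} with $j_k=0$ for $k\notin I$. As $S_j$ has degree $j$, they satisfy
$$\omega(f)=2\sum_{k\in I}j_k\,\omega_{k-1}.$$
By \eqref{radix} and induction, $\sum_{i\in I,\,i<k}a_i\omega_{i-1}<\omega_{k-1}$ for every $k\in I$. So different choices of $(j_k)_{k\in I}$ give different values of $\omega(f)$. These polynomials are therefore linearly independent on $Y$, and there are at least $R$ of them.

\underline{\em Case 2:} the backward side of $\langle v_{-1},v_0\rangle$ is escaping. Now $\omega_0,\omega_{-1}>0$ and $\omega_{k-2}=a_k\omega_{k-1}+\omega_k$ for $-g\le k\le0$. Hence
$$\omega_{k-3}\ge\omega_{k-2}+\omega_{k-1}>(a_k+1)\,\omega_{k-1}\qquad(-g<k\le0).$$
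Since $W[-g,0]\ge R^2$, the argument of Case 1 applies to the even or the odd integers in $[-g,0]$, taken in decreasing order.
\end{proof}

\begin{proposition}\label{deep}
The number of deep points is at most $d^{O(1)}$.
\end{proposition}

\begin{proof}
Let $E$ be as in Lemma~\ref{cluster}, and let $V_0\subset V$ be the subspace of polynomials that vanish on $E$. Its codimension is less than $R$. Let $Z\supset E$ be the set of common zeros of $V_0$ on $X$. Then $\dim V|_Z<R$, so $Z$ contains no curve by Lemma~\ref{curve}. Thus $Z$ is a finite subset of $\BC^3$ defined by polynomials of degree at most $2Q^2$. B\'ezout's theorem, applied to three general linear combinations of these polynomials, gives $\#E\le\#Z\le8Q^6$.

All deep points lie in the ball of radius $15$ about the origin, which is covered by $O(\eta^{-6})$ sets of diameter at most $\eta/4$. A pattern is a sequence of weight at most $Q$ together with the position of the index $0$. So there are at most $3Q^3$ patterns, by Lemma~\ref{sequences}. The number of deep points is therefore $O(Q^{6\kappa+9})$.
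\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Invariant trace fields are not real, so we may assume that $[F:\BQ]\ge2$. Take $d=\max\{[F:\BQ],d_0\}$. It is enough to bound both sums by $d^{O(1)}$. Let $\mathcal N$ be the number of deep points.

\subsubsection{\textbf{The case of $2$-bridge links}}
Let $L$ be one of the links. Let $P_0,\dots,P_m$ be its $F$-chain, with steps $a_1,\dots,a_m$. Call $k\in[0,m]$ a \emph{middle index} if $W[1,k]\ge R^2$ and $W[k+3,m]\ge R^2$. In that case $k<m$, and a shift of the indices shows that $P_k$ is deep. By Proposition~\ref{links}, different middle indices of one link give different points, and so do middle indices of different links. Hence the total number of middle indices of $L_1,\dots,L_N$ is at most $\mathcal N$.

Suppose that $L$ has $s\ge1$ middle indices. Put $H=\lceil\log_2R^2\rceil$. Every $k$ with $H\le k\le m-H-2$ is a middle index, so $m\le s+2H+1\le(2H+2)s$. By \eqref{crossing} and Proposition~\ref{steps} we have $c(L)\le d^3m$. So the crossing numbers of the links that have a middle index add up to at most $d^3(2H+2)\mathcal N$.

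Suppose that $L$ has no middle index. We claim that $W[1,m]\le Q$. This is clear if $W[1,m]<R^2$. Otherwise let $k$ be the least index with $W[1,k]\ge R^2$. Then $W[1,k]\le R^2d^3$ and $W[k+3,m]<R^2$, so $W[1,m]\le R^4d^9\le Q$. Hence $c(L)\le Q$ by \eqref{crossing}, and by Lemma~\ref{sequences} there are at most $3Q^2$ such links.

Altogether
$$c(L_1)+\dots+c(L_N)\le d^3(2H+2)\mathcal N+3Q^3,$$
which is at most $d^{O(1)}$ by Proposition~\ref{deep}.

\subsubsection{\textbf{The case of punctured torus bundles}}
The chain of a bundle is infinite in both directions, so all its points are deep. Let $m_i$ be the least period of the sequence of $M_i$. Proposition~\ref{bundles} gives $m_1+\dots+m_N\le\mathcal N$. By Propositions~\ref{steps} and~\ref{deep},
$$\ell(M_1)+\dots+\ell(M_N)\le d^3\mathcal N\le d^{O(1)}.$$
Theorem~\ref{thm:main} is now proved, and Theorem~\ref{thm:degree} follows with $\delta=1/C$. \qed

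\end{document}
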